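\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{questionstar}{Question}
\newtheorem*{theoremstar}{Theorem}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shR}{\mathcal{R}}
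\newcommand{\shT}{\mathcal{T}}
\newcommand{\shW}{\mathcal{W}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\amb}{\widetilde{\mathcal{A}}^{\rm amb}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\rBl}{\mathrm{Bl}^{\rm ref}}
\newcommand{\hpd}{\natural}
\newcommand{\iso}{\xrightarrow{\sim}}

\title[HPD with base locus]{Refined blowing up, direct images, and a short proof of homological projective duality with base locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang and Leung showed that the refined blowing up of a Lefschetz category along the base locus of a linear system is homologically projectively dual to a linear section of the dual category. In this paper we give a short proof. First we describe all the categories involved by conditions on direct images. Second we read off the duality from these conditions, without decomposing the category of the universal hyperplane. We also correct the formula for the Lefschetz components of the refined blowing up, and establish their admissibility when the base locus is singular.
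\end{abstract}

\maketitle

\section{Introduction}

Kuznetsov's homological projective duality (HPD) \cite{Kuz07} attaches to a Lefschetz category
$$\shA=\langle \shA_0,\shA_1(1),\ldots,\shA_{m-1}(m-1)\rangle\subset D(X)$$
over $\PP(V)$ a Lefschetz category $\shA^\hpd$ over $\PP(V^\vee)$. Given a linear system $L\subset V^\vee$ of rank $\ell\ge 2$, whose base locus $Z=X_{L^\perp}\subset X$ has the expected codimension $\ell$, one may ask:

\begin{questionstar}
Which Lefschetz category over $\PP(L^\vee)$ is dual to the linear section $\shA^\hpd_{\PP(L)}$?
\end{questionstar}

For $\shA=D(X)$, $Z$ smooth and $\ell>m$, Carocci and Tur\v{c}inovi\'c \cite{CT} proved that it is the derived category of the blowing up $\beta\colon\tX\to X$ along $Z$. Jiang and Leung \cite{JL} found the general answer, a subcategory of $D(\tX)$ which they call the \emph{refined blowing up}. The case without base points is also treated by Kuznetsov and Perry \cite[Appendix]{KP}.

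Both \cite{CT} and \cite{JL} construct two semiorthogonal decompositions on the universal hyperplane of $\tX$ and compare them. In \cite{JL} this means carrying out the whole refinement a second time on the universal hyperplane (Lem.~4.7 and 4.9--4.11 there). The proof given here uses neither decomposition.

\subsection{Blowing up and direct images}
Let $E\subset\tX$ be the exceptional divisor. We study an object $F\in D(\tX)$ through the chain
$$\cdots\to\beta_0F\to\beta_1F\to\beta_2F\to\cdots,\qquad \beta_kF:=\beta_*(F(kE)).$$
The object $F$ is a pull-back if and only if $\beta_0F\iso\cdots\iso\beta_{\ell-1}F$ (Lem.~\ref{lem:pullback}). Let $\shG\subset\shA$ be generated by $\shA_0(-1),\ldots,\shA_0(1-\ell)$. Then the refined blowing up $\shR=\rBl_{\shA_{\PP(L^\perp)}}\shA$ and its Lefschetz center are
$$\shR=\{F\mid \beta_kF\in\shG(k)\ \text{for all }k\},\qquad
\shR_0=\{F\in\shR\mid \beta_1F\iso\cdots\iso\beta_{\ell-1}F\in\shA_0\}.$$

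\subsection{HPD with base locus}
We prove the main result of Jiang and Leung \cite[Thm.~4.5]{JL} in its original generality. Thus we work with bounded coherent derived categories over a base scheme, $\shA$ is an admissible subcategory, $m$ is arbitrary, and $Z$ may be singular.

\begin{theoremstar}[Prop.~\ref{prop:lef}, Thm.~\ref{thm:main}, Cor.~\ref{cor:converse}]
The refined blowing up $\shR$ is a moderate Lefschetz category over $\PP(L^\vee)$ with center $\shR_0$, and there is a $\PP(L)$-linear equivalence $\shA^\hpd_{\PP(L)}\simeq\shR^\hpd$. Hence $\shR$ and $\shA^\hpd_{\PP(L)}$ form an HPD pair.
\end{theoremstar}

The proof is a count. By Beilinson's resolution, the condition $\beta_kF\in\shG(k)$ need only be checked for $\ell$ consecutive values of $k$, and the condition defining $\shR_0$ supplies $\ell-1$ of them. On the universal hyperplane, $\PP(L^\vee)$ is replaced by a $\PP^{\ell-2}$-bundle, so $\ell-1$ values are enough. The refinement therefore imposes no condition there. What remains says that the object is, up to a twist, pulled back from $\shA^\hpd_{\PP(L)}$.

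One formula of \cite{JL} needs a correction. When $m\ge\ell$, the subcategory called $(\shC_L)_0$ in \cite[Prop.~4.4]{JL} need not lie in $\shR$, and has to be replaced by its projection to $\shR$. This does not change its equivalence class, the category $\shR$, or the functor giving the duality. See Rmk.~\ref{rmk:correction} and Example~\ref{ex:quadrics}.

\subsection{Relation to earlier work}
The identification of the universal hyperplane of $\tX$ as a blowing up (\S\ref{sec:hyp}), and the interlacing of components in Step~1 of Prop.~\ref{prop:lef}, are due to \cite{CT}. The definition of $\shR$, the triangle \eqref{eq:M} and the functor in Thm.~\ref{thm:main} come from \cite{JL}. Describing the HPD category by direct images is standard \cite{Kuz07,Per,JL}. The chain $(\beta_kF)$ is a derived form of the graded module over the extended Rees algebra attached to $F$, cf.~\cite{KK}. Our contribution is to describe $\shR$ and $\shR_0$ by this chain, and to deduce the duality by the above count.

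No result of \cite{CT} or \cite{JL} is assumed, and we include a proof of the blowing up formula that we need. The tools are Beilinson's resolution, Koszul complexes and Grothendieck duality. We quote \cite{Kuz11} for the meaning of base-change categories. As in \cite{JL}, the reflexivity of HPD is quoted in order to read the duality in the opposite direction; it is used only in Cor.~\ref{cor:converse}.

\subsection{Convention}
We fix a smooth scheme $B$ over a field of characteristic zero and a vector bundle $V$ on $B$. Schemes are separated $B$-schemes of finite type, products are taken over $B$, and $\PP(-)$ parametrizes lines. We write $D(S)=D^b_{\rm coh}(S)$. Functors are derived, and pull-backs of perfect complexes from a base are often left implicit. Subcategories are strictly full, triangulated and $B$-linear. The hyperplane classes of $\PP(V)$, $\PP(L^\vee)$ and $\PP(V^\vee)\supset\PP(L)$ are $H$, $h$ and $h'$, and $A(k)$ means $A(kH)$.

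\section{Preliminaries}

\subsection{Generalities}
We write $\langle\shK_1,\ldots,\shK_n\rangle$ for the subcategory generated by a sequence with $\Hom(\shK_a,\shK_b)=0$ for $a>b$. A subcategory is left (right) \emph{admissible} if its inclusion has a left (right) adjoint, and admissible if it has both. We use the following standard facts \cite{BK}. In $\langle\shK_1,\shK_2\rangle$, the subcategory $\shK_1$ is left admissible and equals $\shK_2^\perp$, and $\shK_2$ is right admissible. A right admissible $\shK$ gives a decomposition $\langle\shK^\perp,\shK\rangle$. A semiorthogonal sequence of left (right) admissible subcategories generates a left (right) admissible one. If $\shK_1$ is right admissible, then the \emph{left mutation} $\LL_{\shK_1}$, which is the projection to $\shK_1^\perp$, is fully faithful on $\shK_2$, and $\langle\shK_1,\shK_2\rangle=\langle\LL_{\shK_1}\shK_2,\shK_1\rangle$.

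\subsection{Categories over a base}\label{sec:bc}
Let $S$ be a $T$-scheme, and let $\shK\subset D(S)$ be \emph{$T$-linear}, that is, stable under tensoring with $\Perf(T)$. Let $U$ be a vector bundle of rank $r\ge1$ on $T$, let $\iota\colon S'\hookrightarrow S\times_T\PP(U)$ be a closed subscheme, and let $f\colon S'\to S$ be the projection. We put
$$f^\sharp\shK:=\{F\in D(S')\mid f_*(F\otimes\sO_{\PP(U)}(t))\in\shK\ \text{for all } t\in\ZZ\}.$$
We denote by $\shK\boxtimes_T D(\PP(U))$ the subcategory generated by the objects $K\boxtimes P$ with $K\in\shK$ and $P\in\Perf(\PP(U))$.

\begin{lemma}\label{lem:test}
For $F\in D(S')$ the following are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item $F\in f^\sharp\shK$;
\item $f_*(F\otimes\sO_{\PP(U)}(t))\in\shK$ for $r$ consecutive integers $t$;
\item $f_*(F\otimes P)\in\shK$ for all $P\in\Perf(\PP(U))$;
\item $\iota_*F\in\shK\boxtimes_TD(\PP(U))$.
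\end{enumerate}
In particular $f^\sharp\shK$ is $\PP(U)$-linear, and $f^\sharp0=0$.
\end{lemma}

\begin{proof}
The diagonal of $\PP(U)$ over $T$ has a resolution with terms $\Omega^d(d)\boxtimes\sO(-d)$, $0\le d<r$, where the twists refer to $\sO_{\PP(U)}(1)$ \cite{Bei,Orl}. So any $r$ consecutive twists of $\Perf(T)$ generate $\Perf(\PP(U))$, which gives (b)$\Rightarrow$(c). The same resolution builds $\iota_*F$ from the objects $f_*(F\otimes\Omega^d(d))\boxtimes\sO(-d)$, which gives (c)$\Rightarrow$(d). The projection formula gives (d)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial.
\end{proof}

The categories of \cite{JL} are defined by Kuznetsov's base change. Suppose that $S$ is smooth, $\shK$ is admissible, and $S'=S\times_TT'$ for a closed subscheme $T'\subset\PP(U)$ which is Tor-independent of $S$ over $T$. By \cite[Thm.~5.6, Cor.~5.7]{Kuz11}, the base change $\shK_{T'}\subset D(S')$ is admissible, and consists of the $F$ with $f_*(F\otimes P)\in\shK$ for all $P\in\Perf(T')$. Restrictions from $\PP(U)$ generate $\Perf(T')$ up to direct summands, so
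\begin{equation}\label{eq:bc}
\shK_{T'}=f^\sharp\shK .
\end{equation}
For $T'$ closed in $T$ we take $U=\sO_T$, and this reads $\shK_{T'}=\{F\mid f_*F\in\shK\}$. The reader may take \eqref{eq:bc} as the definition of base change.

\subsection{Lefschetz categories}
Let $X$ be a scheme over $\PP(V)$. A \emph{Lefschetz category} with \emph{center} $\shA_0$ is an admissible $\PP(V)$-linear subcategory $\shA\subset D(X)$ with a right and a left decomposition
$$\shA=\langle\shA_0,\shA_1(1),\ldots,\shA_{m-1}(m-1)\rangle=\langle\shA_{1-m}(1-m),\ldots,\shA_{-1}(-1),\shA_0\rangle,$$
where $\shA_{1-m}\subset\cdots\subset\shA_0\supset\cdots\supset\shA_{m-1}$ are admissible. We put $\shA_k=0$ for $|k|\ge m$. The least possible $m$ is the \emph{length}, and $\shA$ is \emph{moderate} if its length is less than $\rank V$. Since $\shA_a(d)\subset\shA_d(d)$ for $0\le d\le a$, we have
\begin{equation}\label{eq:van}
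\Hom(\shA_a(d),\shA_0)=0\qquad\text{for } 1\le d\le a.
\end{equation}

\subsection{Homological projective duality}
Let $\delta\colon\shH_X\hookrightarrow X\times\PP(V^\vee)$ be the universal hyperplane. The projection $\pi_X\colon\shH_X\to X$ is a projective bundle, and $\shH_\shA=\pi_X^\sharp\shA$ is generated by the twists of $\pi_X^*\shA$. The \emph{HPD category} is
\begin{equation}\label{eq:hpd}
\shA^\hpd:=\{C\in\shH_\shA\mid\delta_*C\in\shA_0\boxtimes D(\PP(V^\vee))\}=\pi_X^\sharp\shA_0,
\end{equation}
where the equality is Lem.~\ref{lem:test}. The \emph{left} HPD category ${}^\hpd\shA$ is defined with the left adjoint of $\delta^*$ in place of $\delta_*$, and differs from $\shA^\hpd$ by a line bundle twist. Reflexivity of HPD is due to Kuznetsov \cite{Kuz07}. Perry's version, which follows, has no smoothness hypothesis, and applies to our categories with their natural enhancements.

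\begin{theorem}[{\cite[Thm.~8.7, 8.9]{Per}}]\label{thm:reflexive}
Let $\shA$ be a moderate Lefschetz category over $\PP(V)$ such that $\shA_k\cap\shA_{k+1}^\perp$ is admissible for all $k\ge0$. Then $\shA^\hpd$ is naturally a moderate Lefschetz category over $\PP(V^\vee)$, and ${}^\hpd(\shA^\hpd)\simeq\shA$ as Lefschetz categories.
\end{theorem}

\section{Geometric operations and direct images}

\subsection{Blowing up}\label{sec:bl}
Let $s$ be a regular section of a vector bundle $\sE$ of rank $r\ge1$ on a scheme $S$, with zero scheme $i\colon Z\hookrightarrow S$. The blowing up of $S$ along $Z$ is the incidence scheme
$$\beta\colon\tS=\{(x,\lambda)\in\PP(\sE)\mid s(x)\in\lambda\}\longrightarrow S.$$
It is cut out by a regular section of $\sE/\sO_{\PP(\sE)}(-1)$. The exceptional divisor $j\colon E\hookrightarrow\tS$ is the zero scheme of $s$, viewed as a section of $\sO_{\PP(\sE)}(-1)|_{\tS}=\sO(E)$. Indeed, on the chart $\lambda=[1:u_2:\cdots:u_r]$ the equations are $s_a-u_as_1$ for $\tS$, followed by $s_1$ for $E$. Together they generate the ideal $(s_1,\ldots,s_r)$, so they form a regular sequence along $E$. Away from $E$ the scheme $\tS$ is a section of $\PP(\sE)\to S$.

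In particular $\beta$ has finite Tor-dimension, and $\omega_\beta=\sO((r-1)E)$ by adjunction. The projection $p\colon E=\PP(\sE|_Z)\to Z$ satisfies
\begin{equation}\label{eq:p}
p_*\sO_E=\sO_Z,\qquad p_*\sO_E(kE)=0\quad\text{for }1\le k\le r-1.
\end{equation}
For $k\in\ZZ$, $F\in D(\tS)$ and $C\in D(Z)$ put
$$\beta_kF=\beta_*(F(kE)),\qquad\Psi_kC=(j_*p^*C)(-kE),\qquad\Psi_k^!F=p_*j^!(F(kE)),$$
so that $\Psi_k^!$ is right adjoint to $\Psi_k$. The triangle $j_*j^!F\to F\to F(E)$, whose first arrow is the counit, gives triangles
\begin{equation}\label{eq:triangle}
i_*\Psi_k^!F\longrightarrow\beta_kF\longrightarrow\beta_{k+1}F .
\end{equation}
An arrow $\beta_kF\to\beta_{k+1}F$ will always mean this one. It is invertible if and only if $\Psi_k^!F=0$.

\begin{lemma}\label{lem:pullback}
For $A\in D(S)$ we have $A\iso\beta_0\beta^*A\iso\cdots\iso\beta_{r-1}\beta^*A$. The functor $\beta^*$ is fully faithful, and its image consists of the $F$ with $\beta_0F\iso\cdots\iso\beta_{r-1}F$.
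\end{lemma}

\begin{proof}
The Koszul resolution of $\sO_{\tS}$ on $\PP(\sE)$ has terms $\Omega^d_{\PP(\sE)/S}\otimes\sO_{\PP(\sE)}(d)$, $0\le d<r$. Those with $d>0$ have zero direct image on $S$, so $\beta_*\sO_{\tS}=\sO_S$. By \eqref{eq:p} we get $\sO_S\iso\beta_*\sO(kE)$ for $0\le k<r$. The projection formula gives the first claim, and hence full faithfulness.

If $\beta_0F\iso\cdots\iso\beta_{r-1}F$, then the counit $\beta^*\beta_*F\to F$ is inverted by $\beta_0$, and therefore by $\beta_1,\ldots,\beta_{r-1}$. Its cone is zero by Lem.~\ref{lem:test} with $T=S$, $U=\sE$ and $\shK=0$.
\end{proof}

\subsection{Blowing up a category along the base locus}\label{sec:setup}
From now on $X$ is smooth and proper over $B$, with a map to $\PP(V)$, and $\shA\subset D(X)$ is a Lefschetz category of length $m$. A subbundle $L\subset V^\vee$ of rank $\ell\ge2$ gives a section $s$ of $\sE=L^\vee\otimes\sO_X(H)$, with zero scheme $Z=X\times_{\PP(V)}\PP(L^\perp)$. We assume that $Z$ has the expected codimension $\ell$, so that $s$ is regular. Then \S\ref{sec:bl} gives
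$$\beta\colon\tX\to X,\qquad\iota\colon\tX\hookrightarrow X\times\PP(L^\vee),\qquad h=H-E.$$
The Koszul resolutions of $\sO_Z$ and $\sO_{\tX}$ are pulled back from those for $\PP(V)$. So $Z$ and $\tX$ are Tor-independent base changes of $\PP(L^\perp)$ and $\Bl_{\PP(L^\perp)}\PP(V)$. By \eqref{eq:bc}, the corresponding base changes of $\shA$ are
$$\shA_Z:=\shA_{\PP(L^\perp)}=\{C\mid i_*C\in\shA\},\qquad\tA=\beta^\sharp\shA=\{F\mid\beta_kF\in\shA\text{ for all }k\}.$$
Here and below $\beta^\sharp$ is formed with $\sO(h)$, and we have used the identity
\begin{equation}\label{eq:twist}
\beta_*(F(-kh))=(\beta_kF)(-k).
\end{equation}
The Koszul resolution of $\sO_Z$ also shows that $i^*\shA\subset\shA_Z$.

The decomposition below is Orlov's formula \cite{Orl}; for singular centers see \cite{BS,JL}.

\begin{proposition}\label{prop:orlov}
The functors $\beta^*\colon\shA\to\tA$ and $\Psi_k\colon\shA_Z\to\tA$ are fully faithful with admissible images, and
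$\tA=\langle\beta^*\shA,\Psi_0\shA_Z,\ldots,\Psi_{\ell-2}\shA_Z\rangle$.
Moreover, for every subcategory $\shK\subset\shA$,
\begin{equation}\label{eq:block}
\langle\beta^*\shK,\Psi_0\shA_Z\rangle=\{F\in\tA\mid\beta_1F\iso\cdots\iso\beta_{\ell-1}F\in\shK\}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:p} we have $\beta_0\Psi_0=i_*$, and $\beta_k\Psi_0=0$ for $1\le k\le\ell-1$. Together with Lem.~\ref{lem:pullback} and Lem.~\ref{lem:test}(b), this shows that $\beta^*\shA$ and $\Psi_k\shA_Z$ lie in $\tA$. The right adjoints $\beta_0$ and $\Psi_k^!$ send $\tA$ to $\shA$ and $\shA_Z$, by \eqref{eq:triangle}. So do the left adjoints: by Grothendieck duality these are $\beta_{\ell-1}$ and $\Psi^!_{k+\ell-1}(-)\otimes\det\sE^\vee[\ell]$.

Apply $i_*$ to the unit $C\to\Psi_0^!\Psi_0C$. The result is a section of the arrow $i_*\Psi_0^!\Psi_0C\to\beta_0\Psi_0C=i_*C$ of \eqref{eq:triangle}, which is invertible because $\beta_1\Psi_0=0$. So the unit is invertible, and $\Psi_0$ and its twists $\Psi_k$ are fully faithful.

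By \eqref{eq:triangle} we have $\Psi_k^!\beta^*=0$ for $0\le k\le\ell-2$, and $\Psi_k^!\Psi_0=0$ for $1\le k\le\ell-2$. This gives semiorthogonality. If $F\in\tA$ is right orthogonal to $\Psi_0\shA_Z,\ldots,\Psi_{\ell-2}\shA_Z$, then $\beta_0F\iso\cdots\iso\beta_{\ell-1}F$, so $F\in\beta^*\shA$ by Lem.~\ref{lem:pullback}. This gives generation.

For $\shK=\shA$, both sides of \eqref{eq:block} are the right orthogonal of $\Psi_1\shA_Z,\ldots,\Psi_{\ell-2}\shA_Z$ in $\tA$. On this category $\beta_1$ is the projection to the first component $\shA$, and the general case follows.
\end{proof}

\subsection{Universal hyperplanes}\label{sec:hyp}
Let $U=\Ker(L^\vee\otimes\sO_{\PP(L)}\to\sO_{\PP(L)}(h'))$, a bundle of rank $\ell-1$ on $\PP(L)$. Let $Y$ be the restriction of $\shH_X$ to $\PP(L)$, and let $\tY$ be the universal hyperplane of $\tX\to\PP(L^\vee)$. On functors of points, with the twist by $\sO(H)$ suppressed,
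\begin{align*}
Y&=\{(x,\xi)\in X\times\PP(L)\mid s(x)\in U_\xi\},\\
\tY&=\{(x,\lambda,\xi)\in X\times\PP(L^\vee)\times\PP(L)\mid s(x)\in\lambda\subset U_\xi\}.
\end{align*}
Denote the projections by $\pi\colon Y\to X$, $\tpi\colon\tY\to\tX$ and $\gamma\colon\tY\to Y$, so that $\beta\tpi=\pi\gamma$.

On $Y$, $s$ is a section of $U(H)$ with zero scheme $Z\times\PP(L)$. In a local basis of $L^\vee$ adapted to $U$, the components of the regular section $s$ on $X\times\PP(L)$ are the equation of $Y$, followed by the components of this new section. Hence $Y$ is a Cartier divisor in $X\times\PP(L)$ (over $X\setminus Z$ it is a hyperplane bundle), and the new section is regular.

Thus $\gamma\colon\tY\subset Y\times_{\PP(L)}\PP(U)\to Y$ is the construction of \S\ref{sec:bl} with $r=\ell-1$. Its exceptional divisor is again the zero scheme of $s$ as a section of $\sO(H-h)$, so it is the pull-back of $E$. Putting $\gamma_kG=\gamma_*(G(kE))$, we obtain
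\begin{equation}\label{eq:commute}
\beta_k\,\tpi_*\big(G(th')\big)=\pi_*\big((\gamma_kG)(th')\big)\qquad\text{for }G\in D(\tY)\text{ and }k,t\in\ZZ,
\end{equation}
compatibly with the arrows from $k$ to $k+1$. We form $\pi^\sharp$ and $\tpi^\sharp$ with $\sO(h')$.

\section{HPD with base locus}

\subsection{The refined blowing up and its Lefschetz structure}
Let $\shG\subset\shA$ be generated by $\shA_0(-1),\ldots,\shA_0(1-\ell)$, and put
$$\shM_a=\shA_a(a+1-\ell),\qquad\shM=\langle\shM_{\ell-1},\ldots,\shM_{m-1}\rangle.$$

\begin{lemma}\label{lem:koszul}
\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
\item $\shA=\langle\shG,\shM\rangle$.
\item The functor $i^*$ is fully faithful on each $\shM_a$ with $a\ge\ell$, and the images are semiorthogonal. The same holds for $\iota^*$ and the categories $\shM_a\boxtimes D(\PP(L^\vee))$ with $a\ge\ell-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
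(1) We have $\shA=\langle\shM_0,\ldots,\shM_{m-1}\rangle$. The category $\shG$ contains $\shM_0,\ldots,\shM_{\ell-2}$, and $\Hom(\shM,\shG)=0$ by \eqref{eq:van}.

(2) By \eqref{eq:van}, $\Hom(\shM_a,\shM_b(-d))=0$ for $1\le d\le b\le a$. The cone of $M'\to i_*i^*M'$ is built from the Koszul terms $M'(-d)\otimes\wedge^dL$, $1\le d\le\ell$. So $\Hom(M,M')\iso\Hom(i^*M,i^*M')$ for $M\in\shM_a$, $M'\in\shM_b$ and $a\ge b\ge\ell$. For $\iota$ the argument is the same, with the Koszul terms $\sO(-dH)\boxtimes\Omega^d(dh)$, $1\le d\le\ell-1$.
\end{proof}

Since $i^*$ has a right adjoint, $\shN:=\langle i^*\shM_\ell,\ldots,i^*\shM_{m-1}\rangle$ is right admissible in $\shA_Z$. We define $\shC_L$, and $\shA_k'$ for $0\le k\le\ell-2$, by
$$\shA_Z=\langle\shC_L,\shN\rangle,\qquad\shA_k=\langle\shA_k',\shA_{\ell-1}\rangle.$$

\begin{definition}[{\cite[Def.~4.3]{JL}}]
Let $\amb\subset\tA$ be generated by the objects $\beta^*M\otimes P$ with $M\in\shM$ and $P\in D(\PP(L^\vee))$. The \emph{refined blowing up} $\shR=\rBl_{\shA_{\PP(L^\perp)}}\shA$ is the right orthogonal of $\amb$ in $\tA$.
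\end{definition}

By adjunction, Lem.~\ref{lem:koszul}(1), Lem.~\ref{lem:test} and \eqref{eq:twist}, this is the $\PP(L^\vee)$-linear category
\begin{equation}\label{eq:R}
\shR=\beta^\sharp\shG=\{F\in D(\tX)\mid\beta_kF\in\shG(k)\text{ for all }k\}.
\end{equation}
For $0\le k\le\ell-2$ we define
\begin{equation}\label{eq:Rk}
\shR_k:=\{F\in\shR\mid\beta_1F\iso\cdots\iso\beta_{\ell-1}F\in\shA_k\}.
\end{equation}

\begin{proposition}\label{prop:lef}
We have $\tA=\langle\shR,\amb\rangle$, and $\shR$ is a moderate Lefschetz category over $\PP(L^\vee)$ with right decomposition
$$\shR=\langle\shR_0,\shR_1(h),\ldots,\shR_{\ell-2}((\ell-2)h)\rangle.$$
Its components are
\begin{equation}\label{eq:components}
\shR_k=\langle\beta^*\shA_k',\ \LL_{\beta^*\shA_{\ell-1}}\Psi_0\shC_L\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Put $\shT_k=\langle\beta^*\shA_k,\Psi_0\shA_Z\rangle$. By \eqref{eq:block}, $\shR_k=\shT_k\cap\shR$.

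\medskip\noindent\emph{Step 1. The sequence $\shT_0,\shT_1(h),\ldots,\shT_{\ell-2}((\ell-2)h)$ is semiorthogonal, and together with $\amb$ it generates $\tA$.}

We have $\shT_k(kh)=\langle(\beta^*\shA_k)(kh),\Psi_k\shA_Z\rangle$. Let $F\in\shT_0$, $1\le k\le\ell-2$ and $A\in\shA_k$. By \eqref{eq:block}, $\Psi_k^!F=0$ and $\beta_kF\in\shA_0$. The latter gives
$$\Hom((\beta^*A)(kh),F)=\Hom(A(k),\beta_kF)=0.$$
So $\Hom(\shT_k(kh),\shT_0)=0$. As the $\shT_k$ decrease, semiorthogonality follows by twisting.

For $A\in\shA$ there are triangles $(\beta^*A)(-(d+1)E)\to(\beta^*A)(-dE)\to\Psi_di^*A$. Hence, for $0\le k\le\ell-1$, the cone of $(\beta^*A)(kh)\to\beta^*(A(k))$ lies in $\langle\Psi_0\shA_Z,\ldots,\Psi_{\ell-2}\shA_Z\rangle$. The category generated by the $\shT_k(kh)$ and $\amb$ contains these $\Psi_d\shA_Z$. Therefore it contains $\beta^*(\shA_k(k))$ for $k\le\ell-2$, as well as $\beta^*(\shM(\ell-1))$. So it contains $\beta^*\shA$, and equals $\tA$ by Prop.~\ref{prop:orlov}.

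\medskip\noindent\emph{Step 2. Refinement.}
Put $\shW=\langle\beta^*\shA_{\ell-1},\Psi_0\shN\rangle$. One mutation gives
\begin{equation}\label{eq:T}
\shT_k=\langle\beta^*\shA_k',\beta^*\shA_{\ell-1},\Psi_0\shC_L,\Psi_0\shN\rangle
=\langle\beta^*\shA_k',\LL_{\beta^*\shA_{\ell-1}}\Psi_0\shC_L,\shW\rangle.
\end{equation}
For $M\in\shM_a$ with $a\ge\ell$, we have $M(-1)\in\shM_{a-1}\subset\shM$ and a triangle
\begin{equation}\label{eq:M}
\beta^*(M(-1))\otimes\sO(h)\longrightarrow\beta^*M\longrightarrow\Psi_0i^*M .
\end{equation}
Since also $\shA_{\ell-1}=\shM_{\ell-1}$, this shows that $\shW\subset\amb$.

Let $F\in\shT_0$. By \eqref{eq:twist} and \eqref{eq:block}, $\beta_*(F(-dh))\in\shA_0(-d)\subset\shG$ for $1\le d\le\ell-1$. By Lem.~\ref{lem:test}(b), only $d=0$ remains to be checked: $F\in\shR$ if and only if $\Hom(\beta^*\shM,F)=0$. The case $d=1$ shows that the first term of \eqref{eq:M} has no morphisms to any shift of $F$. So $\Hom(\beta^*\shM,F)=0$ if and only if $\Hom(\shW,F)=0$. Thus $\shR_k=\shT_k\cap\shW^\perp$, and \eqref{eq:T} gives both \eqref{eq:components} and $\shT_k=\langle\shR_k,\shW\rangle$.

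As $\shR_k(kh)\subset\shR$ and $\shW(kh)\subset\amb$, Step~1 now yields
$$\tA=\langle\shR_0,\shR_1(h),\ldots,\shR_{\ell-2}((\ell-2)h),\amb\rangle.$$
This proves the stated decompositions. The length is at most $\ell-1<\rank L^\vee$.

\medskip\noindent\emph{Step 3. Admissibility and the left decomposition.}
These need an argument because $\tX$ may be singular. Write $(-)^\vee=R\mathcal{H}om(-,\sO)$. Then $\shA^\vee\subset D(X)$ is a Lefschetz category with components $(\shA_{-k})^\vee$, and Steps~1 and~2 apply to it. Since $\tX$ is Gorenstein, $\DD F=F^\vee(-E)$ is an involutive anti-equivalence of $D(\tX)$. Grothendieck duality, with $\omega_\beta=\sO((\ell-1)E)$, gives
$$\beta_k\DD F=(\beta_{\ell-k}F)^\vee,$$
compatibly with the arrows. The category $\shG(k)$ is generated by the $\shA_0(d)$ with $k-\ell<d<k$, and $(\shG(\ell-k))^\vee$ is generated by the $\shA_0^\vee(d)$ with $d$ in the same range. By \eqref{eq:R} and \eqref{eq:Rk}, $\DD$ therefore exchanges the categories $\tA\supset\shR\supset\shR_0$ attached to $\shA$ with those attached to $\shA^\vee$.

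Each $\shT_k$ is admissible in $\tA$ by Prop.~\ref{prop:orlov}. So $\shR$ and all $\shR_k$ are left admissible in $\tA$ by Step~2. Applying $\DD$ to the same statement for $\shA^\vee$ shows that $\shR$ and $\shR_0$ are right admissible. By \eqref{eq:components}, $\shR_0=\langle\beta^*(\shA_0\cap\shA_k^\perp),\shR_k\rangle$, so every $\shR_k$ is right admissible too. Finally, $\DD$ turns the right decomposition attached to $\shA^\vee$ into a left decomposition of $\shR$, with center $\shR_0$ and admissible components.
\end{proof}

\begin{remark}\label{rmk:correction}
In \cite[Prop.~4.4]{JL}, formula \eqref{eq:components} appears with $(\shC_L)_0=\Psi_0\shC_L$ and no mutation. If $m<\ell$, then $\shA_{\ell-1}=0$ and the two formulas agree. In general, for $C\in\shC_L$ the object $\LL_{\beta^*\shA_{\ell-1}}\Psi_0C$ lies in $\shR$ and differs from $\Psi_0C$ by an object of $\amb$. So it is the projection of $\Psi_0C$ to $\shR$. In other words, \eqref{eq:components} is the formula of \cite{JL} read in the quotient $\tA/\amb\simeq\shR$.
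\end{remark}

\subsection{The duality}
Let $\delta_L\colon Y\hookrightarrow X\times\PP(L)$ be the inclusion, and let $\shH_{\shA,L}=\pi^\sharp\shA$ be the base change of $\shA$ to $Y$.

\begin{theorem}[{\cite[Thm.~4.5]{JL}}]\label{thm:main}
The linear section $\shA^\hpd_{\PP(L)}\subset D(Y)$ is equal to
$$\shF_L:=\{C\in\shH_{\shA,L}\mid\delta_{L*}C\in\shA_0\boxtimes D(\PP(L))\},$$
and the functor $C\mapsto(\gamma^*C)(-E)$ is a $\PP(L)$-linear equivalence
$$\shA^\hpd_{\PP(L)}\iso\shR^\hpd=\big(\rBl_{\shA_{\PP(L^\perp)}}\shA\big)^\hpd .$$
\end{theorem}

\begin{proof}
Since $Y$ is a Cartier divisor in $X\times\PP(L)$, it is a Tor-independent base change of $\shH_X$. By \eqref{eq:bc}, \eqref{eq:hpd} and Lem.~\ref{lem:test}(d),
$$\shA^\hpd_{\PP(L)}=\pi^\sharp\shA_0=\shF_L,\qquad\shR^\hpd=\tpi^\sharp\shR_0.$$
A morphism in $D(Y)$ is invertible as soon as all the functors $\pi_*(-\otimes\sO(th'))$ invert it, because $\pi^\sharp0=0$. Substituting \eqref{eq:commute} into \eqref{eq:R} and \eqref{eq:Rk}, we find that $G\in D(\tY)$ lies in $\shR^\hpd$ if and only if
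\begin{enumerate}[label=(\roman*)]
\item the object $(\gamma_kG)(-k)=\gamma_*(G(-kh))$ lies in $\pi^\sharp\shG$ for all $k\in\ZZ$, and
\item $\gamma_1G\iso\cdots\iso\gamma_{\ell-1}G\in\pi^\sharp\shA_0$.
\end{enumerate}
Condition (ii) implies (i) for $1\le k\le\ell-1$, because $\shA_0(-k)\subset\shG$ for these $k$. Now $\pi^\sharp\shG$ is $\PP(L)$-linear, and $\tY\subset Y\times_{\PP(L)}\PP(U)$, where $U$ has rank $\ell-1$ and $\sO_{\PP(U)}(1)=\sO(h)$. By Lem.~\ref{lem:test}(b) with $T=\PP(L)$, these $\ell-1$ values of $k$ suffice. So (ii) implies (i).

By Lem.~\ref{lem:pullback} for $\gamma$, with $r=\ell-1$, condition (ii) says exactly that $G(E)\simeq\gamma^*C$ for some $C\in\pi^\sharp\shA_0$. By the same lemma $\gamma^*$ is fully faithful, and it is $\PP(L)$-linear because $\gamma$ is a morphism over $\PP(L)$.
\end{proof}

\begin{corollary}\label{cor:converse}
Through this equivalence $\shA^\hpd_{\PP(L)}$ is a moderate Lefschetz category over $\PP(L)$, and ${}^\hpd\big(\shA^\hpd_{\PP(L)}\big)\simeq\shR$ as Lefschetz categories over $\PP(L^\vee)$.
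\end{corollary}

\begin{proof}
We check the hypothesis of Thm.~\ref{thm:reflexive} for $\shR$. The last component $\shR_{\ell-2}$ is admissible by Prop.~\ref{prop:lef}. For $k<\ell-2$, \eqref{eq:components} gives $\shR_k\cap\shR_{k+1}^\perp=\beta^*(\shA_k\cap\shA_{k+1}^\perp)$. This is admissible, because $\beta^*$ has both adjoints and, $X$ being smooth and proper over $B$, every component of a $B$-linear semiorthogonal decomposition of $D(X)$ is admissible \cite[\S4]{Per}.
\end{proof}

\subsection{An example}
The mutation in \eqref{eq:components} cannot be omitted.

\begin{example}[A pencil of quadrics]\label{ex:quadrics}
Let $X=\PP^3$ with $\sO(H)=\sO_{\PP^3}(2)$, and let $\shA=D(X)$ with $\shA_0=\shA_1=\langle\sO_{\PP^3},\sO_{\PP^3}(1)\rangle$. Let $L$ be a general pencil, so that $m=\ell=2$ and $Z$ is a curve of genus one. Then $\shA_0'=0$ and $\shC_L=D(Z)$. The object $\sO_{\tX}$ lies in $\amb$ and has a nonzero morphism to $\sO_E=\Psi_0\sO_Z$. So $\Psi_0\shC_L\not\subset\shR$. On the other hand, Prop.~\ref{prop:lef} gives $\shR=\shR_0=\LL_{\beta^*\shA_1}\Psi_0D(Z)$. Here $\tpi$ is an isomorphism, so $\shR^\hpd\simeq\shR_0$, and Thm.~\ref{thm:main} gives the familiar equivalence $\shA^\hpd_{\PP^1}\simeq D(Z)$.
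\end{example}

\end{document}
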